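# Badly approximable systems of affine forms are hyperplane winning on non-planar manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broderick, Fishman and Simmons proved that the badly approximable $m\times n$ matrices form a hyperplane absolute winning set. We prove the same with arbitrary weights and inhomogeneous shifts, on every sufficiently smooth manifold of matrices that is weakly non-planar to finite order. For nondegenerate manifolds of vectors we need only the derivatives that occur in the definition of nondegeneracy. This removes the analyticity assumption from theorems of Beresnevich–Nesharim–Yang and Datta–Shao.

## 1. Introduction

Fix $m,n\ge1$ and put $d=m+n$. Let $r_1\ge\dots\ge r_m>0$ and $s_1\ge\dots\ge s_n>0$ be weights with $\sum r_i=\sum s_j=1$. The ordering is only a normalization. Put
$$|y|_r=\max_i|y_i|^{1/r_i},\qquad |q|_s=\max_j|q_j|^{1/s_j},\qquad \lambda=r_1+s_1,\qquad \kappa=\min(r_m,s_n).$$
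Let $M_{m,n}$ be the space of real $m\times n$ matrices. For $\theta\in\mathbb R^m$ let
$$\mathrm{Bad}_\theta(r,s)=\Big\{Y\in M_{m,n}:\inf_{p\in\mathbb Z^m,\ q\in\mathbb Z^n\setminus\{0\}}|q|_s\,|Yq+p-\theta|_r>0\Big\}.$$

In the hyperplane absolute game on $\mathbb R^\nu$, Bob chooses $\beta\in(0,1/3)$ and a closed ball. Given his current ball, of radius $\rho$, Alice deletes the $\beta\rho$-neighbourhood of a hyperplane. Bob then chooses a ball of radius at least $\beta\rho$ in what remains. A set is *hyperplane absolute winning* (HAW) if Alice can force it to meet the intersection of Bob's balls.

Countable intersections of HAW sets are HAW. An HAW set has full Hausdorff dimension in the support of every Ahlfors regular, absolutely decaying measure [BFKRW]. For $U$ open, we call $S\subset U$ *HAW on $U$* if $S\cup(\mathbb R^\nu\setminus U)$ is HAW.

### 1.1. Known results

**The whole space.** For equal weights, Schmidt [S] proved that $\mathrm{Bad}_0$ is winning. The main theorem of [BFS] says that it is HAW, and the extension to fixed shifts is stated there too. For weighted vectors, HAW was proved by Beresnevich, Nesharim and Yang [BNY1], and with shifts by Datta and Shao [DS2]. Wu [W1] recently proved that $\mathrm{Bad}_0(r,s)$ is HAW for all $m,n,r,s$. He then extended this to bounded orbits on general homogeneous spaces [W2].

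**Manifolds of vectors.** Full dimension on nondegenerate manifolds is due to Beresnevich [B] in the analytic case and to Yang [Y] in the differentiable case. Winning is known for:

- $C^2$ planar curves [ABV];
- analytic curves [BNY2], also with shifts [DS1];
- analytic manifolds, in the HAW sense and without shifts [DS3].

The finitely smooth case is recorded as open in [Z].

**Manifolds of matrices.** Beresnevich, Kleinbock and Margulis [BKM] introduced weak non-planarity and proved that analytic weakly non-planar manifolds are strongly extremal. For $m,n\ge2$, I know of no earlier result showing that every such manifold contains even one badly approximable matrix.

### 1.2. The new result

Let $\mathcal D$ be the set of polynomials on $M_{m,n}$ of the form $Y\mapsto\det(\mathsf AY+\mathsf B)$, with $\mathsf A\in M_{n,m}$ and $\mathsf B\in M_{n,n}$. An analytic map $F$ on a connected open set is *weakly non-planar* if $f\circ F\not\equiv0$ for every nonzero $f\in\mathcal D$. We use the finite-order version of this condition.

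**Definition.** A $C^l$ map $F:U\to M_{m,n}$ is *$l$-nonplanar* if, for every $x\in U$ and every nonzero $f\in\mathcal D$, some partial derivative of $f\circ F$ of order between $0$ and $l$ is nonzero at $x$.

If $\min(m,n)=1$, then $\mathcal D$ consists of all affine functions. The definition is then the usual $l$-nondegeneracy of [KM]: the derivatives of $F$ of orders $1,\dots,l$ span the target space.

For a function $\theta:U\to\mathbb R^m$ put
$$\mathrm{Bad}(F,\theta)=\Big\{x\in U:\liminf_{q\in\mathbb Z^n,\ \|q\|\to\infty}|q|_s\min_{p\in\mathbb Z^m}|F(x)q+p-\theta(x)|_r>0\Big\}.$$
We use a lower limit because a variable shift could equal $F(x)q$ for one particular $q$.

**Theorem 1.** *Let $U\subset\mathbb R^\nu$ be open, let $l\ge2$, let $F:U\to M_{m,n}$ be $l$-nonplanar, and let $\theta:U\to\mathbb R^m$ be $C^l$. Assume one of the following.*

*(a) The largest weight of $r$, or the largest weight of $s$, occurs only once. This is automatic if $\min(m,n)=1$.*

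*(b) $F$ is $C^k$ for some integer $k>l\lambda/\kappa$.*

*Then $\mathrm{Bad}(F,\theta)$ is HAW on $U$. If $\theta$ is constant, so is $F^{-1}(\mathrm{Bad}_\theta(r,s))$.*

*If $n=1$, or if $F$ is a submersion, it suffices that $\theta$ be Lipschitz. The hypotheses need only hold near each point of $U$, with $l$ and $k$ depending on the point.*

**Corollary 2.** *For all weights and all $\theta\in\mathbb R^m$, the following hold.*

1. *$F^{-1}(\mathrm{Bad}_\theta(r,s))$ is HAW on $U$ for every analytic weakly non-planar $F:U\to M_{m,n}$.*
2. *If $\min(m,n)=1$, the same holds for every $l$-nondegenerate $C^l$ map with $l\ge2$.*
3. *$\mathrm{Bad}_\theta(r,s)$ is HAW in $M_{m,n}$.*

*Proof.* Part 2 is case (a). Part 3 is part 1 for the identity map. For part 1, fix $x$. The unit sphere of $\mathcal D$ is compact (see §4.1). Its subsets on which $f\circ F$ vanishes to order $l$ at $x$ are closed and nested, and have empty intersection. So one of them is empty. Hence $F$ is $l$-nonplanar near $x$, and (b) applies. ∎

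Part 3 contains the main theorems of [BFS] and [W1]. Part 2 settles the finitely smooth problem. Part 1 applies, for example, to the curve $x\mapsto(x^{k_{ij}})$ with the $k_{ij}$ distinct powers of $2$, since its minors and the constant $1$ are linearly independent.

Any countable intersection of these sets on a common $U$, with varying maps, weights and shifts, is again HAW. It therefore has full dimension on the fractals mentioned above. We do not treat degenerate manifolds, such as the affine subspaces studied in [DS3], and we do not claim that the smoothness in (b) is optimal.

### 1.3. Method and credit

We follow [BNY1, BNY2] in combining a fractal measure with quantitative nondivergence. The obstacles are rational subspaces that are almost invariant under a nilpotent matrix $N$, the fastest-growing part of a derivative of $F$.

When $N$ has rank one, we detect these subspaces by Wu's dichotomy [W1, §4.1]. We first freeze $N$ on balls of intermediate size, which makes analyticity unnecessary.

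For higher rank we show that the obstacles are governed by the commutant of a semisimple algebra (§3). This is in the spirit of linearization [DM, LMMS]. Lemma 4 is related to [dS], and Lemma 5 follows the method of Peres and Schlag [PS]. The treatment of shifts uses the familiar fact that two close inhomogeneous approximations differ by a homogeneous one, as in [ET].

**Notation.** Norms of vectors, multivectors and matrices are Euclidean. Linear operators on matrix spaces carry the operator norm. We write $\|f\|_B=\sup_B\|f\|$, and $S^{(\delta)}$ for the open $\delta$-neighbourhood of $S$. For a rational subspace $W$, let $v_W$ be the wedge of a basis of its integer points, with $v_{\{0\}}=1$. "Proper" means different from both $0$ and the whole space. For $h\in GL_b(\mathbb R)$, let $\operatorname{sys}(h)$ be the length of a shortest nonzero vector of $h\mathbb Z^b$.

## 2. Tools for fractal measures

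A measure $\mu$ is *Ahlfors regular and absolutely decaying* if there are $a,a'>0$ such that
$$\mu(B)\asymp\rho^{a},\qquad \mu(B\cap H^{(\epsilon\rho)})\ll\epsilon^{a'}\mu(B)$$
for all balls $B$ of small radius $\rho$ centred in its support, all hyperplanes $H$ and all $\epsilon>0$.

**Theorem A** ([BNY1, Proposition 11]). *A Borel subset of $\mathbb R^\nu$ is HAW if it meets the support of every nonzero, compactly supported, Ahlfors regular, absolutely decaying measure.*

Fix such a measure $\mu$, with support $K\subset U$. Since $\mathrm{Bad}(F,\theta)$ is Borel, our task is to show that it meets $K$.

Unless stated otherwise, balls are open, centred in $K$, and of sufficiently small radius. Implied constants may depend on $\mu$, on dimensions, on degree bounds and on the data of Theorem 1. The letter $\alpha$ denotes a positive exponent with the same dependence, which we decrease finitely many times.

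Absolute decay gives:

**(D)** For every hyperplane $H$, every ball of radius $\rho$ contains a point of $K$ at distance $\gg\rho$ from $H$.

By [KRS, Theorem 2.1], $K$ has nested Borel partitions into *cubes* of levels $i=0,1,\dots$ with the following property. For a constant $c_0>0$, each cube $I$ of level $i$ has a point $x_I$ with
$$K\cap B(x_I,c_04^{-i})\subset I\subset B_I:=B(x_I,c_0^{-1}4^{-i}).$$

### 2.1. Sublevel sets

Call a continuous function $f$ on an open set $V$ *$k$-tame* if, for every ball $B\subset V$ with any centre, there is a polynomial $P$ of degree at most $k$ with $\|f-P\|_B\le\varepsilon_k\|f\|_B$. The constant $\varepsilon_k>0$ depends on $k$ and $\mu$, and is fixed by the next lemma (compare [KLW, §7]).

**Lemma 3.** *If $\varepsilon_k$ is small enough, there is $C_*\ge1$ such that every vector-valued $f$ with $k$-tame coordinates satisfies the following.*

**(G1)** *$\|f\|_B\ll(\rho/\rho')^{C_*}\|f\|_{B'}$ for balls $B'\subset B\subset V$ of radii $\rho'$ and $\rho$.*

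**(G2)** *$\mu\{x\in B:\|f(x)\|<\epsilon\|f\|_B\}\ll\epsilon^\alpha\mu(B)$ whenever $2B\subset V$ and $\epsilon>0$.*

*Proof.* By passing to the largest coordinate, assume that $f$ is scalar. For $\rho/\rho'\le2$ and arbitrary centres, (G1) holds for polynomials by equivalence of norms. It therefore holds for $f$ if $\varepsilon_k$ is small. Iterating along a chain of intermediate balls gives (G1).

Next we show, by induction on the degree, that polynomials satisfy
$$\sup_{K\cap B}|P|\gg\|P\|_B.\tag{2.1}$$
Rescale so that $B$ is the unit ball and $\|P\|_B=1$. If $|P(0)|<1/2$, then $\|\nabla P\|_B\ge1/2$. By induction there is then $x\in K\cap\frac12B$ with $\|\nabla P(x)\|\gg1$. By (D), for $\delta<1/2$ there is $y\in K\cap B(x,\delta)$ with $|P(y)-P(x)|\ge c\delta-O(\delta^2)$. A small fixed $\delta$ gives (2.1).

Now let $I$ be a cube of level $i$ with $B_I\subset2B$, and let $P$ approximate $f$ on $B_I$. By (2.1) for the inner ball of $I$, we have $|P|\gg\|P\|_{B_I}$ at some point of $I$. The same then holds throughout a subcube $I'$ of level $i+i_0$, where $i_0$ is a constant. If $\varepsilon_k$ is small, it follows that
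$$|f|\gg\|f\|_{B_I}\gg(4^{-i}/\rho)^{C_*}\|f\|_B\quad\text{on }I'.$$
Also $\mu(I')\gg\mu(I)$.

Let $Z_i$ be the union of the level $i$ cubes meeting the set in (G2). For a small constant $c>0$, we obtain $\mu(Z_{i+i_0})\le(1-c)\mu(Z_i)$ whenever $c^{-1}\epsilon^{1/C_*}\le4^{-i}/\rho\le c$. Iteration gives (G2). ∎

A consequence of (G2) is:

**(G3)** If $\|f\|\le R$ on a subset of $B$ of measure at least $\mu(B)/2$, then $\|f\|_B\ll R$.

### 2.2. Nondivergence

We use the nondivergence theorem of [KM, KLW] in the following form.

**Theorem B** ([K, Theorem 2.2]). *Let $h:3^bB\to GL_b(\mathbb R)$ be continuous. Suppose that, uniformly over nonzero rational subspaces $W$, the function $\|h(\cdot)v_W\|$ satisfies the inequality in (G2) on all balls in $3^bB$, and $\|hv_W\|_B\gg1$. Then*
$$\mu\{x\in B:\operatorname{sys}(h(x))<\epsilon\}\ll\epsilon^\alpha\mu(B).$$

In [K] suprema are taken over $K\cap B$. By (G2) they are comparable to ours.

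**Lemma 4.** *Let $h:\mathbb R^\nu\to GL_b(\mathbb R)$ be polynomial of bounded degree, and let $B$ be a ball. There is a rational subspace $\Xi$ with $\|hv_\Xi\|_B\le1$ such that, for all $\epsilon>0$,*
$$\mu\{x\in B:\|h(x)\xi\|<\epsilon\text{ for some }\xi\in\mathbb Z^b\setminus\Xi\}\ll\epsilon^\alpha\mu(B).$$

*Proof.* Choose $\Xi$ minimizing $\Phi(\Xi)=\|hv_\Xi\|_B$. The minimum exists by discreteness and is at most $\Phi(\{0\})=1$. We may assume $\Xi\ne\mathbb R^b$.

Put $\varphi(x)=\|h(x)v_\Xi\|/\Phi(\Xi)$. Fix a basis of $\mathbb Z^b/(\Xi\cap\mathbb Z^b)$, and let $h'(x)$ be the positive definite matrix with
$$\|h'(x)\bar\xi\|=\varphi(x)\operatorname{dist}(h(x)\xi,h(x)\Xi).$$
If $\Xi'\supset\Xi$ is rational and $j=\dim\Xi'/\Xi\ge1$, then
$$\|h'(x)v_{\Xi'/\Xi}\|=\varphi(x)^{j-1}\,\|h(x)v_{\Xi'}\|/\Phi(\Xi).$$
The square of this function is a polynomial of bounded degree, so the function satisfies (G2). By (G2) for its factors, its supremum on $B$ is $\gg\Phi(\Xi')/\Phi(\Xi)\ge1$. Apply Theorem B to $h'$, and note that $\|h'(x)\bar\xi\|\le\|h(x)\xi\|$ on $B$. ∎

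### 2.3. Avoiding sparse sets

Call $S$ *$(\delta,T,\gamma)$-sparse* if $\mu(S^{(\delta)}\cap B)\le T^{-\gamma}\mu(B)$ for every ball $B$ of radius $T\delta$.

**Lemma 5.** *For each $\gamma\in(0,1)$ there is $c_\gamma>0$ with the following property. For each large integer $t$, let $\mathcal S_t$ be a finite family in which each $S$ is $(e^{-\lambda t},T_S,\gamma)$-sparse. Suppose that*
$$\sum_{S\in\mathcal S_t}T_S^{-\gamma/2}\le c_\gamma,\qquad \max_{S\in\mathcal S_t}T_Se^{-\lambda t}\to0.$$
*Then every ball $B_0$ contains a point of $K$ that, for all large $t$, lies in no member of $\mathcal S_t$.*

*Proof.* Put $\delta_t=e^{-\lambda t}$. Choose a cube $\Omega_{i_0}$, of some level $i_0$, with closure in $B_0$. Let $i(t)$ be the least $i$ with $2c_0^{-1}4^{-i}<\delta_t/2$. For $S\in\mathcal S_t$, let $j(S)$ be the least $j$ with $c_0^{-1}4^{-j}\le T_S\delta_t$. Then $4^{i(t)-j(S)}\asymp T_S$. Taking $c_\gamma$ small and discarding finitely many $t$, we have $i_0\le j(S)<i(t)$. Every cube $I$ of level $j(S)$ satisfies
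$$\mu(I\cap S^{(\delta_t)})\ll T_S^{-\gamma}\mu(I).$$

Obtain $\Omega_i$ from $\Omega_{i-1}$ by deleting each level $i$ cube that meets $S^{(\delta_t/2)}$ for some $S\in\mathcal S_t$ with $i(t)=i$. Such a cube lies in $S^{(\delta_t)}$.

We claim that $\mu(\Omega_i)\ge4^{-\gamma/2}\mu(\Omega_{i-1})$. If this holds at all earlier levels, then $\mu(\Omega_{j(S)})\ll T_S^{\gamma/2}\mu(\Omega_{i-1})$. Only boundedly many $t$ have $i(t)=i$, so the measure deleted at level $i$ is
$$\ll\sum_{i(t)=i}\ \sum_{S\in\mathcal S_t}T_S^{-\gamma}\mu(\Omega_{j(S)})\ll c_\gamma\,\mu(\Omega_{i-1}).$$
This proves the claim for small $c_\gamma$. Hence $\bigcap_i\overline{\Omega_i}$ is nonempty, and any of its points will do. ∎

## 3. Almost invariant rational subspaces

Let $\mathcal M=M_{d,d}$. A matrix $N$ acts on exterior powers as a derivation, written $N\cdot w$. Suppose $w$ is decomposable, $\Pi$ is the orthogonal projection onto its subspace, and $\Pi'=I-\Pi$. Computing in an adapted orthonormal basis gives
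$$\|N\cdot w\|^2=\|w\|^2\big((\operatorname{tr}\Pi N\Pi)^2+\|\Pi'N\Pi\|^2\big).\tag{3.1}$$

In $\mathcal M$, the symbol $\perp$ refers to the trace form $\operatorname{tr}(ZZ')$. All subalgebras contain $I$. The radical of a subalgebra $\mathcal A$ is $\mathcal A\cap\mathcal A^\perp$ (Dickson's criterion). So a semisimple subalgebra $\mathcal C$ has a *trace projection* $\pi:\mathcal M\to\mathcal C$ with kernel $\mathcal C^\perp$. It is self-adjoint for the trace form.

**Lemma 6.** *Suppose $N^2=0$, $\|N\|\asymp1$, and $NXN=N$ for some $X$ with $\|X\|\ll1$. Put $D=\operatorname{ad}N$. Let $\mathcal C\subset\mathcal M$ be a semisimple subalgebra whose trace projection satisfies $\|\pi\|\le R$.*

*(i) If $R^2\|D\pi\|$ is smaller than a suitable constant, then $\|D\pi\|\ll R^3\|[D,\pi]\|$.*

*(ii) Every central idempotent $\mathsf f$ of $\mathcal C$ has $\|\mathsf f\|\le dR$.*

*(iii) If $\mathcal C$ is simple, $Z\in\mathcal C$ and $\|Z\|=1$, then $\|ZN\|+\|D\pi\|\gg R^{-2d}$.*

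*Proof.* Note that $R\ge1$.

(i) Put $\epsilon=\|D\pi\|$ and $\delta=\|[D,\pi]\|$. The identity
$$D\pi=\pi D\pi+[D,\pi]\pi\tag{3.2}$$
gives $\|D^2\pi\|\ll\epsilon^2+R\delta$. For $c\in\mathcal C$ we have $D^2c=-2NcN$, and therefore
$$|\operatorname{tr}(Nc)|=|\operatorname{tr}(XNcN)|\ll(\epsilon^2+R\delta)\|c\|.$$
For $Z,Z'\in\mathcal M$ we have $\operatorname{tr}(Z'\,\pi D\pi Z)=\operatorname{tr}(N[\pi Z,\pi Z'])$, and the commutator lies in $\mathcal C$. Hence $\|\pi D\pi\|\ll R^2(\epsilon^2+R\delta)$. By (3.2), $\epsilon\ll R^2\epsilon^2+R^3\delta$. The hypothesis lets us absorb the first term.

(ii) For $c\in\mathcal C$, the number $\operatorname{tr}(\mathsf fc)$ is a sum of at most $d$ eigenvalues of $c$. Thus $|\operatorname{tr}(\mathsf fZ)|=|\operatorname{tr}(\mathsf f\,\pi Z)|\le dR\|Z\|$ for all $Z\in\mathcal M$.

(iii) Let $(c_i)$ be a Euclidean orthonormal basis of $\mathcal C$. Its dual basis for the trace form is $c_i^*=\pi(c_i^{\top})$. Put
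$$c=\pi(Z^\top)Z,\qquad \zeta=\sum_ic_i\,c\,c_i^*.$$
Then $\operatorname{tr}c=1$, $\|c\|\le R$ and $\|\zeta\|\ll R^2$.

The complexification of $\mathcal C$ is either a full matrix algebra or a product of two conjugate ones. The element $\zeta$ does not depend on the choice of dual bases, so we may compute it with matrix units. Suppose a factor has identity $\mathsf f$ and acts on $\mathsf f\mathbb C^d$ with multiplicity $j$. The dual of its matrix unit $E_{ab}$ is $E_{ba}/j$. So $\zeta$ acts on $\mathsf f\mathbb C^d$ as the scalar $j^{-2}\operatorname{tr}(\mathsf fc)$.

Since $c$ is real with trace $1$, we have $\operatorname{Re}\operatorname{tr}(\mathsf fc)\ge1/2$. Hence $|\det\zeta|\gg1$ and $\|\zeta^{-1}\|\ll R^{2d-2}$. Finally,
$$\zeta N=\sum_ic_i\,cN\,c_i^*-\sum_ic_i\,c\,[N,c_i^*]$$
has norm $\ll R^2(\|ZN\|+\|D\pi\|)$. Now use $1\ll\|N\|\le\|\zeta^{-1}\|\,\|\zeta N\|$. ∎

Given a map $g$ into $SL_d(\mathbb R)$, write $Z_y=g(y)Zg(y)^{-1}$ for matrices and for subspaces of $\mathcal M$. Write $\pi_y$ for the trace projection of $\mathcal C_y$.

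**Proposition 7.** *There is $C_1\ge1$, depending only on $d$, with the following property. Let $g:\mathbb R^\nu\to SL_d(\mathbb R)$ be polynomial of bounded degree. Let $B$ be a ball, let $N\in\mathcal M$ and $A\ge1$, and let $Q$ be large in terms of $\mu$, $d$ and the degree bound. Put $R=Q^{C_1}$, and assume that*
$$\|gv_W\|_B>R\quad\text{for every proper rational }W\subset\mathbb R^d.\tag{3.3}$$
*Then there is a set $B^*\subset B$ with $\mu(B\setminus B^*)\le Q^{-\alpha}\mu(B)$ for which the following holds. Suppose $x\in B^*$ and $W$ is a proper rational subspace with*
$$\|g(x)v_W\|\le Q^2,\qquad \|N\cdot g(x)v_W\|\le Q^{1-A}.\tag{3.4}$$
*Then there are a semisimple subalgebra $\mathcal C$ and an idempotent $\mathsf p\in\mathcal C$ with image $W$ such that*
$$\|\mathsf p_x\|\le R,\qquad \|\pi_y\|\le R,\qquad \|(\operatorname{ad}N)\pi_y\|\le RQ^{-A}\qquad\text{for all }y\in B.\tag{3.5}$$

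*Proof.* In this proof $C$ denotes exponents that depend only on $d$, and in particular not on $A$. Multiplicative constants are absorbed into powers of $Q$. At the end we take $C_1$ larger than all these exponents.

Let $B^\circ=\{y\in B:\operatorname{sys}(g(y))\ge1/Q\}$. By (3.3) and Theorem B, $\mu(B\setminus B^\circ)\ll Q^{-\alpha}\mu(B)$.

*Step 1: heights.* Let $g(y)$ act on $\mathbb R^d$ linearly and on $\mathcal M$ by conjugation. For a rational subspace $\Xi$ of either space, let $H_y(\Xi)$ be the covolume of the image of its integer points. Call $\Xi$ *low at $y$* if $H_y(\Xi)\le Q^C$.

Fix $y\in B^\circ$. By Minkowski's second theorem, a change of basis of $\mathbb Z^d$ makes $\|g(y)^{\pm1}\|\le Q^C$. In particular $H_y\ge Q^{-C}$ for all rational subspaces. In this basis the following are equivalent, up to changing $C$:

- the subspace is low;
- it is spanned by integer vectors of norm at most $Q^C$;
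- it is defined by integer linear equations with coefficients at most $Q^C$.

This follows from Minkowski's second theorem, Hadamard's inequality and Cramer's rule. We obtain three consequences.

**(H1)** Lowness is preserved by taking $\perp$, the intersection of two subspaces, the generated algebra, the commutant, and the common kernel in $\mathbb R^d$. For the generated algebra, note that words of length at most $d^2$ span it.

**(H2)** If $\mathcal C$ is a low semisimple algebra, then $\|\pi_y\|\le Q^C$. Indeed, the Gram matrix of the trace form in a small integer basis is a nonsingular integer matrix.

**(H3)** If $W$ and $\mathcal C$ are low and $\mathcal C$ contains a projection onto $W$, then it contains one with $\|\mathsf p_y\|\le Q^C$. Indeed, Cramer's rule applies to the linear system $\mathsf p\in\mathcal C$, $\operatorname{im}\mathsf p\subset W$, $\mathsf p|_W=\mathrm{id}$.

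*Step 2: one subspace for all $W$.* Suppose $x\in B^\circ$ and $W$ satisfy (3.4). Let
$$\mathfrak n_W=\{\xi\in\mathcal M:\operatorname{im}\xi\subset W\subset\ker\xi\}.$$
This space is spanned by the matrices $v\phi^\top$ with $v\in W$ and $\phi$ orthogonal to $W$. Hence $\mathfrak n_W^\perp$ is the algebra of matrices preserving $W$.

Let $\Pi$ be the orthogonal projection onto $g(x)W$. For $\xi\in\mathfrak n_W$ we have $|\operatorname{tr}(N\xi_x)|\le\|\Pi'N\Pi\|\,\|\xi_x\|$. By Step 1, (3.1) and (3.4), there is $C_0=C_0(d)$ such that $\mathfrak n_W$ is spanned by integer matrices $\xi$ with
$$\|\xi_x\|\le Q^{C_0},\qquad|\operatorname{tr}(N\xi_x)|\le Q^{C_0-A}.$$
These matrices satisfy $\|\xi_x\|_*<1/Q$ for the Euclidean norm
$$\|Z\|_*=Q^{-C_0-2}\big(\|Z\|^2+Q^{2A}\operatorname{tr}(NZ)^2\big)^{1/2}.$$

Apply Lemma 4 to the maps $\xi\mapsto\xi_y$, with this norm and $\epsilon=1/Q$. It gives a rational subspace $\Xi\subset\mathcal M$. Let $B^*$ be $B^\circ$ minus the exceptional set of that lemma. After decreasing $\alpha$, it has the required measure. For $x\in B^*$, condition (3.4) implies $\mathfrak n_W\subset\Xi$.

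The norm of the functional $\operatorname{tr}(N\,\cdot)$ on $\Xi_y$ is $\operatorname{dist}(N,\Xi_y^\perp)$. So the covolume bound of Lemma 4 reads
$$Q^{-(C_0+2)\dim\Xi}\,H_y(\Xi)\,\big(1+Q^{2A}\operatorname{dist}(N,\Xi_y^\perp)^2\big)^{1/2}\le1\qquad(y\in B).$$
Therefore, at every $y\in B^\circ$, the subspace $\Xi$ is low and
$$\operatorname{dist}(N,\Xi_y^\perp)\le Q^{C-A}.\tag{3.6}$$

*Step 3: the algebra.* Let $\mathcal A$ be the algebra generated by $\Xi^\perp$. Suppose its radical $\mathcal A\cap\mathcal A^\perp$ is nonzero. The radical is nilpotent, so its common kernel $W'$ is a proper rational subspace. By (H1), $W'$ is low at every point of $B^\circ$. By (G3), $\|gv_{W'}\|_B\le Q^C$, contrary to (3.3).

So $\mathcal A$ is semisimple, and so is its commutant $\mathcal C$. By (H1), (H2) and (3.6),
$$\|\pi_y\|\le Q^C,\qquad \|(\operatorname{ad}N)\pi_y\|\le Q^{C-A}\qquad(y\in B^\circ).$$
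The operator $\pi_y=\operatorname{Ad}g(y)\circ\pi\circ\operatorname{Ad}g(y)^{-1}$ is polynomial in $y$, of bounded degree. By (G3), both bounds extend to all of $B$.

Finally, let $x\in B^*$ and $W$ satisfy (3.4). Then $\Xi^\perp\subset\mathfrak n_W^\perp$, so $W$ is $\mathcal A$-invariant. By semisimplicity it has an invariant complement. Thus $\mathcal C$ contains a projection onto $W$, and (H3) finishes the proof. ∎

## 4. Consequences of non-planarity

### 4.1. The cone $\mathcal D$

By the Cauchy–Binet formula, $\det(\mathsf AY+\mathsf B)$ is a linear combination of the minors of $Y$, including the constant $1$. These minors are linearly independent. The coefficients are, up to sign, the Plücker coordinates of $(\mathsf A\,|\,\mathsf B)$. Thus $\mathcal D$ is a closed cone. Let $\|f\|$ be the Euclidean norm of the coefficients of $f$.

The cone contains every determinant $\det(\mathsf C+\mathsf DY\mathsf E)$, of any size $j$. Indeed,
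$$\det(\mathsf C+\mathsf DY\mathsf E)=\det\begin{pmatrix}\mathsf C&\mathsf DY\\-\mathsf E&I_n\end{pmatrix}.$$
If the first $j$ columns are dependent, this is zero. Otherwise, constant row operations turn them into $\binom{I_j}{0}$, and the lower right block becomes $\mathsf AY+\mathsf B$.

Put
$$\widehat Y=\begin{pmatrix}0&Y\\0&0\end{pmatrix},\qquad u(Y)=I+\widehat Y.$$
It follows that $\mathcal D$ contains the functions $\phi^\top Yq+c$. It also contains all coordinates of $Y\mapsto hu(Y)w$, for $h\in GL_d(\mathbb R)$ and decomposable $w$.

### 4.2. Localization

Let $Y^{\mathrm{top}}$ be obtained from $Y$ by replacing with zero all entries with $r_i+s_j<\lambda$. We choose a ball $V$, with $\overline V\subset U$, in three steps.

*First,* we arrange that $\|\nabla F_{ij}\|\gg1$ on $V$ for all $i,j$. By (D), a $C^1$ function that vanishes on $K\cap V$ has zero gradient there. So if $\nabla F_{ij}$ vanished on $K\cap V$, all derivatives of $F_{ij}$ of orders $1,\dots,l$ would vanish there. This contradicts non-planarity for $f(Y)=Y_{ij}-F_{ij}(x)$. We may therefore recentre and shrink $V$ for each entry in turn.

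*Second,* relabel the coordinates so that $\partial_1F_{11}\neq0$ at the centre of $V$, and put
$$N(x)=\widehat{(\partial_1F(x))^{\mathrm{top}}}.$$
This is a Lipschitz function, and $N(x)^2=0$. Recentre $V$ at a point where the rank of $N$ is maximal on $K\cap V$, and shrink it. On $K\cap V$ the rank is now constant and positive, and the nonzero singular values are $\asymp1$. So *for $x\in K\cap V$, the matrix $N(x)$ satisfies the hypotheses of Lemma 6*, with $X$ its pseudoinverse. In case (a) its rank is one.

*Third,* let $f\in\mathcal D$. By compactness, at each point of $V$ some derivative of $f\circ F$ of order at most $l$ has size $\gg\|f\|$. On any ball of radius $\rho$ in $V$, the Taylor polynomial of degree $l$ therefore has supremum $\gg\rho^l\|f\|$. The remainder is $o(\rho^l)\|f\|$, uniformly. After shrinking $V$, we obtain
$$f\circ F\text{ is $l$-tame on }V,\qquad\|f\circ F\|_B\gg\rho^l\|f\|\tag{4.1}$$
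for all $f\in\mathcal D$ and all balls $B\subset V$ of radius $\rho$.

We can also arrange, for some $q_0$, that
$$(Fq+p-\theta)_i\text{ is $l$-tame on }V,\qquad \|(Fq+p-\theta)_i\|_B\gg\rho^l\tag{4.2}$$
for all $i$, all $p$ and all $\|q\|\ge q_0$. Indeed, at each point some derivative of $(Fq)_i$ of order between $1$ and $l$ has size $\gg\|q\|$. If $\theta$ is $C^l$ and $q_0$ is large, the same holds for $(Fq+p-\theta)_i$. Its Taylor polynomial then has supremum $\gg\rho^l\|q\|$, and the remainder is $o(\rho^l)\|q\|+O(\rho^l)$.

If $n=1$ or $F$ is a submersion, then $\|\nabla(Fq)_i\|\gg\|q\|$ on $V$. For Lipschitz $\theta$, linearize $Fq$ and freeze $\theta$ at the centre of the ball. This gives an affine function with supremum $\gg\rho\|q\|$, and an error $O(\rho^2\|q\|+\rho)$. So (4.2) holds in this case too.

Fix a ball $B_0$ with $\overline{B_0}\subset V$, and put $K_0=K\cap B_0$.

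### 4.3. Expansion

For $t\ge0$ put
$$a_t=\operatorname{diag}(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt}),\qquad g_t(x)=a_tu(F(x)),\qquad L=e^{\lambda t}.$$

**Lemma 8.** *Let $B$ be a ball of radius $\rho$ with $2B\subset V$.*

*(i) For every decomposable $w$ of degree $0<j<d$, we have $\|g_tw\|_B\gg e^{\kappa t}\rho^l\|w\|$.*

*(ii) For every idempotent $\mathsf p\in\mathcal M\setminus\{0,I\}$, we have $\|g_t\mathsf pg_t^{-1}\|_B\gg e^{2\kappa t}\rho^{2l}\|\mathsf p\|$.*

*Proof.* Write $v^+$ for the first $m$ coordinates of $v\in\mathbb R^d$. For an $m$-dimensional subspace $\Sigma$, let $f_\Sigma(Y)$ be the determinant of the map $\Sigma\to\mathbb R^m$, $v\mapsto(u(Y)v)^+$, in orthonormal bases. Then $f_\Sigma\in\mathcal D$, and $\|f_\Sigma\|=1$ by Cauchy–Binet.

Given $\Sigma$ and one further $f\in\mathcal D$, (4.1) and (G2) provide $y\in B$ with
$$|f_\Sigma(F(y))|\gg\rho^l,\qquad |f(F(y))|\gg\rho^l\|f\|.$$
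Write $u=u(F(y))$. The singular values of $v\mapsto(uv)^+$ on $\Sigma$ are bounded, and their product is $\gg\rho^l$. In particular,
$$\|(uv)^+\|\gg\rho^l\|v\|\qquad(v\in\Sigma).\tag{4.3}$$

(i) Let $W$ be the subspace of $w$. If $j\le m$, take $\Sigma\supset W$. The component of $uw$ in $\bigwedge^j\mathbb R^m$ then has norm $\gg\rho^l\|w\|$.

If $j>m$, take $\Sigma\subset W$. The form $\mathbf e_1^*\wedge\dots\wedge\mathbf e_m^*$ has norm $\gg\rho^l$ on $uW$. So the component of $uw$ divisible by $\mathbf e_1\wedge\dots\wedge\mathbf e_m$ has norm $\gg\rho^l\|w\|$.

In both cases $a_t$ expands the component in question by at least $e^{\kappa t}$.

(ii) Let $\Theta$ be the upper right $m\times n$ block of $u\mathsf pu^{-1}$. Conjugation by $a_t$ expands this block by at least $e^{2\kappa t}$. So it suffices to find $y$ with $\|\Theta\|\gg\rho^{2l}\|\mathsf p\|$. Replacing $\mathsf p$ by $I-\mathsf p$ only changes the sign of $\Theta$, and $\|I-\mathsf p\|\asymp\|\mathsf p\|$. We may thus assume $\operatorname{rank}\mathsf p\le\max(m,n)$.

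If $\operatorname{rank}\mathsf p\le m$, take $\Sigma\supset\operatorname{im}\mathsf p$. Let $f$ be an entry of $\mathsf p\binom{-Y}{I_n}$ with $\|f\|\gg\|\mathsf p\|$. Then some unit vector $v$ with $v^+=0$ has $\|\mathsf pu^{-1}v\|\gg\rho^l\|\mathsf p\|$. Apply (4.3) to $\mathsf pu^{-1}v$.

If $\operatorname{rank}\mathsf p\le n$, take $\Sigma\subset\ker\mathsf p$. Let $f$ be an entry of $(I_m\,|\,Y)\mathsf p$ with $\|f\|\gg\|\mathsf p\|$. Then some unit vector $v$ has $\|(u\mathsf pv)^+\|\gg\rho^l\|\mathsf p\|$. By (4.3), there is $v_1\in\Sigma$ with $(uv_1)^+=(uv)^+$ and $\|v_1\|\ll\rho^{-l}$. The vector $v_2=u(v-v_1)$ satisfies
$$v_2^+=0,\qquad\|v_2\|\ll\rho^{-l},\qquad u\mathsf pu^{-1}v_2=u\mathsf pv.$$
This gives the required bound on $\Theta$. ∎

## 5. The homogeneous obstacles are sparse

We have $a_tu(Y)a_t^{-1}=u(Y^{[t]})$, where $Y^{[t]}_{ij}=e^{(r_i+s_j)t}Y_{ij}$. For some $\chi>0$,
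$$L^{-1}Y^{[t]}=Y^{\mathrm{top}}+O(e^{-\chi t}\|Y\|).$$
Write $u(O(1))$ for a matrix $u(Y)$ with $\|Y\|\ll1$. Since $F$ is $C^2$, we get
$$g_t(x)=u(O(1))\;u\big(L\,(F'(x_0)(x-x_0))^{\mathrm{top}}\big)\,g_t(x_0)\tag{5.1}$$
whenever $x,x_0\in V$ and $L\|x-x_0\|\le2\min(L^{1/2},e^{\chi t})$.

Now fix the constants. With $C_1$ from Proposition 7, put
$$A=4dC_1,\qquad\tau=C_1+3,\qquad\omega=5C_1+2\tau A+6.$$
Put $\sigma=\kappa/(2l)$ in case (a) and $\sigma=\lambda/k$ in case (b). In both cases $\sigma<\lambda$ and $\kappa':=\kappa-l\sigma>0$. Let $\eta=\omega^{-1}\min(\lambda/2,\chi,\sigma,\kappa')$.

In this section $Q_0\le Q\le e^{\eta t}$, where $Q_0$ is a large constant. Thus
$$Q^\omega\le\min(L^{1/2},e^{\chi t},e^{\sigma t},e^{\kappa't}).\tag{5.2}$$
We write $R=Q^{C_1}$. Implied constants do not depend on $t$, $Q$ or $Q_0$. The radii of all balls below tend to zero as $t\to\infty$, and only balls meeting $K_0^{(1/L)}$ matter. We take $t$ large, so that the fixed dilates of these balls that we use lie in $V$.

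For $g\in SL_d(\mathbb R)$ and $N$ of the form $\widehat Y$, define
$$\Delta_Q(g,N)=\min_W\max\big(Q^{-1}\|gv_W\|,\ Q^A\|N\cdot gv_W\|\big),$$
where $W$ runs over the proper rational subspaces. Every matrix $u(Y')$ commutes with $N$. Hence, for any $Q\ge1$,
$$\Delta_Q(u(O(1))g,N')\asymp\Delta_Q(g,N)\qquad\text{if }\|N'-N\|\ll Q^{-A-1}.\tag{5.3}$$
The obstacles are the sets
$$E_t(Q)=\{x\in K_0:\Delta_Q(g_t(x),N(x))\le1\}.$$

**Proposition 9.** *Let $S=E_t(Q)\setminus E_t(Q^\tau)$. Every ball $B$ of radius $Q^\omega/L$ satisfies $\mu(S^{(1/L)}\cap B)\le Q^{-\alpha}\mu(B)$.*

*Proof.* Let $x_0$ be the centre of $B$. Put $T=Q^\omega$, $N=N(x_0)$, $D=\operatorname{ad}N$ and
$$g(x)=u\big(L\,(F'(x_0)(x-x_0))^{\mathrm{top}}\big)\,g_t(x_0).$$
Then $\partial_1g=LNg$. On $2B$ we have $\|N(\cdot)-N\|\ll T/L\le Q^{-\tau(A+1)}$. By (5.1) and (5.3), every $x\in S^{(1/L)}\cap B$ satisfies
$$\Delta_Q(g(x),N)\ll1,\qquad\Delta_{Q^\tau}(g(x),N)\gg1.\tag{5.4}$$

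Suppose first that (3.3) fails, so that $\|gv_W\|_B\le R$ for some $W$. A polynomial $P$ of bounded degree satisfies $\|\partial_1P\|_B\ll(L/T)\|P\|_B$. Hence $\|N\cdot gv_W\|_B\ll R/T$, and so $\Delta_{Q^\tau}(g(x),N)\ll1/Q$ throughout $B$. By (5.4), the set $S^{(1/L)}\cap B$ is empty.

Otherwise Proposition 7 applies, and it suffices to show that $S^{(1/L)}$ misses $B^*$. Suppose $x$ lies in both. By (5.4), some $W$ satisfies (3.4). We obtain $\mathcal C$ and $\mathsf p$ as in (3.5).

Since $\partial_1\pi_y=L[D,\pi_y]$, the same derivative bound gives $\|[D,\pi_x]\|\ll R/T$. Also $R^2\|D\pi_x\|\le R^3Q^{-A}\le1/Q$. Lemma 6(i) now gives $\|D\pi_x\|\ll R^4/T$. Therefore
$$\|[N,\mathsf p_x]\|\ll R^5/T=Q^{-2\tau A-6}.$$

Let $\Pi$ be the orthogonal projection onto $g(x)W$. Then
$$\Pi'N\Pi=\Pi'[N,\mathsf p_x]\Pi,\qquad(\Pi N\Pi)^2=-\Pi N\,\Pi'N\Pi.$$
Both matrices have norm $\ll Q^{-2\tau A-6}$. So the eigenvalues of $\Pi N\Pi$ have modulus $\ll Q^{-\tau A-3}$. By (3.1) and $\|g(x)v_W\|\le Q^2$,
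$$\|N\cdot g(x)v_W\|\ll Q^{-\tau A-1}.$$
Thus $\Delta_{Q^\tau}(g(x),N)\ll1/Q$, which contradicts (5.4). ∎

**Proposition 10.** *Every ball $B$ of radius $e^{-\sigma t}$ satisfies $\mu(E_t(Q)^{(1/L)}\cap B)\le Q^{-\alpha}\mu(B)$.*

*Proof.* Let $x_0$ be the centre of $B$, and put $N=N(x_0)$. By (5.2) and (5.3),
$$\Delta_Q(g_t(x),N)\ll1\qquad\text{for }x\in E_t(Q)^{(1/L)}\cap B.\tag{5.5}$$
By Lemma 8 and (5.2),
$$\|g_tv_W\|_B\gg Q^\omega,\qquad\|g_t\mathsf pg_t^{-1}\|_B\gg Q^{\omega}\|\mathsf p\|\tag{5.6}$$
for all proper rational $W$ and all idempotents $\mathsf p\ne0,I$.

*Case (a).* Here $N=\|N\|\,v\phi^\top$ with $v,\phi$ orthonormal. Let $x$ be as in (5.5), and let $w=g_t(x)v_W$ realize the minimum. Write $\iota_\phi$ for contraction with $\phi$. By (3.1),
$$\|v\wedge w\|\,\|\iota_\phi w\|=\|w\|^2\,\|\Pi'v\|\,\|\Pi\phi\|\ll\|w\|\,\|N\cdot w\|\ll Q^{1-A}.$$
Define $h_1,h_2\in SL_d(\mathbb R)$ as follows:

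- $h_1$ multiplies $v$ by $Q^{-2(d-1)}$, and the orthogonal complement of $v$ by $Q^2$;
- $h_2$ multiplies $\phi$ by $Q^{2(d-1)}$, and the orthogonal complement of $\phi$ by $Q^{-2}$.

Then
$$\|h_1w\|\le Q^{-2}\|w\|+Q^{2d-2}\|v\wedge w\|,\qquad\|h_2w\|\le Q^{-2}\|w\|+Q^{2d-2}\|\iota_\phi w\|.$$
Since $A\ge4d$, one of these is $\ll1/Q$. By Minkowski's theorem, $\operatorname{sys}(h_ig_t(x))\ll Q^{-1/d}$ for $i=1$ or $i=2$.

The matrices $h_i$ do not depend on $x$. So for every rational $W$, the coordinates of $h_ig_tv_W$ have the form $f\circ F$ with $f\in\mathcal D$. They are tame by (4.1). For proper $W$, (5.6) gives $\|h_ig_tv_W\|_B\gg Q^{\omega-2d}\ge1$. For $W=\mathbb R^d$ this norm is $1$. Theorem B gives the required bound, after decreasing $\alpha$.

*Case (b).* Let $P$ be the Taylor polynomial of $F$ at $x_0$ of degree $k-1$, and put $g=a_tu(P)$. Since $\|F-P\|_B\ll e^{-k\sigma t}=1/L$, we have $g=u(O(1))g_t$ on $B$. So (5.5) and (5.6) hold with $g$ in place of $g_t$. In particular (3.3) holds.

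It suffices to show that $E_t(Q)^{(1/L)}$ misses the set $B^*$ of Proposition 7. If it does not, we obtain an algebra $\mathcal C$ and an idempotent $\mathsf p\in\mathcal C\setminus\{0,I\}$ satisfying (3.5).

The algebra $\mathcal C$ is simple. Otherwise it has a central idempotent $\mathsf f\ne0,I$. Lemma 6(ii) then gives $\|\mathsf f_y\|\le dR$ for all $y\in B$. Since $\|\mathsf f\|\ge1$, this contradicts (5.6).

By (5.6), choose $y\in B$ with $\|\mathsf p_y\|\gg Q^\omega\|\mathsf p\|$. All nonzero rows of $N$ have weight $r_1$, so $a_t^{-1}N=e^{-r_1t}N$. Also $e^{r_1t}$ is the largest entry of $a_t$. Hence
$$\|\mathsf p_yN\|=e^{-r_1t}\,\|a_t\,u(P(y))\,\mathsf p\,u(-P(y))\,N\|\ll\|\mathsf p\|.$$
Apply Lemma 6(iii) to $\mathcal C_y$ and $Z=\mathsf p_y/\|\mathsf p_y\|$. It gives
$$Q^{-2dC_1}\ll Q^{-\omega}+Q^{C_1-A}.$$
This is false for large $Q$, since $\omega>A=4dC_1$. ∎

## 6. The shift, and the proof of Theorem 1

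### 6.1. Separation of lattice vectors

Put $Q_j=Q_0^{\tau^j}$, and let $J=J(t)$ be the largest index with $Q_J\le e^{\eta t}$. Define
$$S_{t,j}=E_t(Q_j)\setminus E_t(Q_{j+1})\quad(0\le j<J),\qquad S_{t,J}=E_t(Q_J),$$
$$G_t=K_0\setminus\bigcup_{j\le J}S_{t,j}=K_0\setminus\bigcup_{j\le J}E_t(Q_j).$$
Let $C_*$ be the exponent in (G1) for $l$-tame functions. Fix $\epsilon,\epsilon'>0$ with
$$4\epsilon\le\min\Big(\frac1{\tau(A+1)},\frac{\eta}{\tau\lambda}\Big),\qquad C_*\epsilon'\le\epsilon,\qquad\lambda(\epsilon+2l\epsilon')<\kappa.$$
Let $T_0\ge Q_0^{A+1}$ be a large constant.

**Lemma 11.** *If $x\in G_t$, $v\in\mathbb Z^d\setminus\{0\}$ and $T_0\le T\le L^{1-\epsilon'}$, then $\|g_tv\|_{B(x,T/L)}\ge T^{3\epsilon}$.*

*Proof.* Let $j\le J$ be the largest index with $Q_j^{A+1}\le T$, and put $Q=Q_j$. Either $Q^{\tau(A+1)}>T$ or $Q^\tau>e^{\eta t}$. In both cases $Q\ge T^{4\epsilon}$.

Since $x\notin E_t(Q)$, we have $\|g_t(x)v\|>Q$ or $\|N(x)g_t(x)v\|>Q^{-A}$. At the point $x'=x+\frac12Q^{A+1}L^{-1}\mathbf e_1$, formula (5.1) gives
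$$g_t(x')v=u(O(1))\big(I+\tfrac12Q^{A+1}N(x)\big)g_t(x)v.$$
So one of $\|g_t(x)v\|$ and $\|g_t(x')v\|$ is $\gg Q$. This suffices when $T_0$ is large. ∎

### 6.2. The inhomogeneous obstacles

Let $\mathcal Z=\{(p,q)\in\mathbb Z^m\times\mathbb Z^n:\|q\|\ge q_0\}$. For $z=(p,q)\in\mathcal Z$ put
$$\psi_{t,z}(x)=a_t\binom{F(x)q+p-\theta(x)}{q}.$$
These functions have tame coordinates by (4.2). They satisfy $\psi_{t,z}-\psi_{t,z'}=g_t(\cdot)(z-z')$. Define
$$I_t(T)=\{x\in K_0:\|\psi_{t,z}\|_{B(x,T/L)}\le T^\epsilon\text{ for some }z\in\mathcal Z\}.$$
Call such a $z$ a *witness* for $x$.

Put $T_i=T_0^{(1+\epsilon')^i}$, and let $i^*=i^*(t)$ be the largest index with $T_{i^*}\le L^{1-\epsilon'}$. Then $T_{i^*}/L\ge L^{-2\epsilon'}$. By (4.2), on a ball of radius $T_{i^*}/L$ each $\psi_{t,z}$ has supremum $\gg e^{\kappa t}L^{-2l\epsilon'}$. For large $t$ this supremum exceeds $L^\epsilon$, so
$$I_t(T_{i^*})=\varnothing.\tag{6.1}$$

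**Lemma 12.** *For $0\le i<i^*$, let $S'_{t,i}=(G_t\cap I_t(T_i))\setminus I_t(T_{i+1})$. Every ball $B$ of radius $T_{i+1}/L$ satisfies*
$$\mu\big((S'_{t,i})^{(1/L)}\cap B\big)\ll T_i^{-\alpha\epsilon\epsilon'}\mu(B).$$

*Proof.* We may assume that there is a point $x\in S'_{t,i}\cap2B$. Let $z$ witness membership in $I_t(T_i)$ for any point of $S'_{t,i}\cap2B$. By (G1),
$$\|\psi_{t,z}\|_{3B}\ll(T_{i+1}/T_i)^{C_*}T_i^\epsilon\le T_i^{2\epsilon}.$$
Two distinct witnesses $z,z'$ would give $\|g_t(\cdot)(z-z')\|_{3B}\ll T_i^{2\epsilon}$. This contradicts Lemma 11 at $x$. So there is only one witness $z$.

Since $x\notin I_t(T_{i+1})$, we have $\|\psi_{t,z}\|_{3B}>T_{i+1}^\epsilon$. On the other hand, $\|\psi_{t,z}\|\le T_i^\epsilon$ on $(S'_{t,i})^{(1/L)}\cap B$. Apply (G2) on $3B$. ∎

### 6.3. Conclusion

Let $\mathcal S_t$ consist of the sets $S_{t,j}$ with $j\le J$ and the sets $S'_{t,i}$ with $i<i^*$. Note that $Q_J>e^{\eta t/\tau}$. By Propositions 9 and 10 and Lemma 12, each $S\in\mathcal S_t$ is $(1/L,T_S,\gamma)$-sparse, where
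$$T_S=\begin{cases}Q_j^\omega&\text{for }S=S_{t,j},\ j<J,\\ e^{(\lambda-\sigma)t}&\text{for }S=S_{t,J},\\ T_{i+1}&\text{for }S=S'_{t,i}.\end{cases}$$
The exponent $\gamma>0$ does not depend on $Q_0$, $T_0$ or $t$, provided these are large.

We have $\max_ST_S/L\to0$. The sequences $Q_j$ and $T_i$ grow doubly exponentially. So by choosing $Q_0$ and then $T_0$ large, we make $\sum_ST_S^{-\gamma/2}\le c_\gamma$ for all large $t$.

Lemma 5 gives a point $x\in K_0$ that avoids all members of $\mathcal S_t$ for all large integers $t$. For these $t$ we have $x\in G_t$. By (6.1) and downward induction on $i$, we get $x\notin I_t(T_0)$.

For $y\in B(x,T_0/L)$,
$$\psi_{t,z}(y)=u\big((F(y)-F(x))^{[t]}\big)\psi_{t,z}(x)-a_t\binom{\theta(y)-\theta(x)}{0}.$$
Since $F$ and $\theta$ are Lipschitz on $V$, it follows that
$$1\le\|\psi_{t,z}\|_{B(x,T_0/L)}\ll T_0\|\psi_{t,z}(x)\|+T_0e^{-s_1t}.$$
Hence there is $c>0$ such that, for all large integers $t$ and all $z\in\mathcal Z$, some coordinate of $\psi_{t,z}(x)$ has absolute value at least $c$.

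Given a large $q\in\mathbb Z^n$, let $t$ be the least integer with $e^{-s_jt}|q_j|<c$ for all $j$. Then $e^t\asymp|q|_s$, with constants depending on $c$. For every $p\in\mathbb Z^m$, some $i$ must satisfy
$$e^{r_it}\,|(F(x)q+p-\theta(x))_i|\ge c.$$
So $|q|_s\,|F(x)q+p-\theta(x)|_r$ is bounded below by a positive constant. Thus $x\in K\cap\mathrm{Bad}(F,\theta)$.

The argument used the hypotheses only near one point of $K$. A support that is not contained in $U$ meets $\mathbb R^\nu\setminus U$. So Theorem A shows that $\mathrm{Bad}(F,\theta)$ is HAW on $U$.

Finally, let $\theta$ be constant. Then
$$F^{-1}(\mathrm{Bad}_\theta(r,s))=\mathrm{Bad}(F,\theta)\cap\bigcap_{p,\ q\ne0}\{x\in U:F(x)q+p\ne\theta\}.$$
The function $Y\mapsto(Yq+p-\theta)_1$ is a nonzero element of $\mathcal D$. By (4.1) and (G2), each open set in this intersection meets every support $K\subset U$. By Theorem A, each is HAW on $U$. The countable intersection property completes the proof of Theorem 1. ∎
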